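\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bu}{\bar u}
\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\av}{-\hspace{-1.05em}\int}
\newcommand{\Pf}{\noindent{\it Proof:}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Regularity of solutions of quasi-linear elliptic equations\\
with coefficients in the optimal rearrangement invariant class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Quasi-linear equations of $n$-Laplace type with Serrin's structure are studied in a bounded
open subset of $\bR^n$. The largest rearrangement invariant class of coefficients for which
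solutions are locally bounded, obey Harnack's inequality and are continuous is determined.
It strictly contains the union of the spaces $L\log^mL$, $m>n-1$. For $L\log^mL$
coefficients the modulus of continuity is $|\log|x-y||^{-(m-n+1)/n}$. This exponent is sharp,
so H\"older continuity fails. The exact range of $m$ is found for each coefficient
separately, and the gradient coefficient may be as singular as
$\frac{n-1}{n}|x|^{-1}|\log|x||^{-1}$, with the best constant.

\section{Introduction}

Let $D\subset\bR^n$ be bounded and open, with $n\ge2$, and put $n'=n/(n-1)$. We study weak
solutions $u\in W^{1,n}_{loc}(D)$ of
\begin{equation}\label{pde}
{\rm div}\,\cA(x,u,u_x)=\cB(x,u,u_x),
\end{equation}
where $u_x$ is the gradient, under the structure conditions
\begin{equation}\label{structure}
\begin{aligned}
|\cA(x,u,p)|&\le a|p|^{n-1}+b|u|^{n-1}+e,\\
|\cB(x,u,p)|&\le c|p|^{n-1}+d|u|^{n-1}+f,\\
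p\cdot\cA(x,u,p)&\ge |p|^n-d|u|^n-g.
\end{aligned}
\end{equation}
Here $a>0$ is constant, and $b,\dots,g\ge0$ are functions of $x$, extended by zero outside $D$.
We always assume that the six functions
\begin{equation}\label{six}
b^{n'},\quad c^n,\quad d,\quad e^{n'},\quad f,\quad g
\end{equation}
are integrable.

Serrin \cite{S} proved local boundedness, Harnack's inequality and H\"older continuity when the
functions \eqref{six} lie in $L^{1+\ep}$. Edward, Hudson and Leckband \cite{EHL} replaced
$L^{1+\ep}$ by $L\log^mL$ with $m>n-1$. They obtained the modulus of continuity
$|\log|x-y||^{-\gamma}$ for $\gamma<(m-n+1)/(mn)$, and asked whether this is best possible or
H\"older continuity holds. Another line of work \cite{Bi,Sk,LS} uses nonlinear Kato classes and
the potential estimates of \cite{KM}. For growth exponent $n$, its conditions (as formulated in
\cite[Section 1]{LS}) include the convergence of $\int_0(\int_{B_t(x)}e^{n'})^{1/n}\,dt/t$, which in the
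scale $L\log^mL$ excludes $n-1<m<n$.

More is known in special cases. For $-\Delta_nu=f$, see \cite{KM,IO,Ci}. For monotone
equations whose only datum is in divergence form, Lorentz estimates for the gradient are proved
in \cite{AP}, and $u_x\in L^{n,1}$ implies continuity \cite{St}. For linear equations in the plane,
Nazarov and Ural'tseva \cite{NU} allow a drift with $c^2\in L\log L$; see also \cite{F,Lee}.
For mappings with $|Du|^n\le K\det Du+\Sigma$ and $\Sigma\in L\log^mL$, Dole\v zalov\'a,
Kangasniemi and Onninen \cite{DKO} proved continuity with the sharp exponent $(m-n+1)/n$.

In this paper we find the largest rearrangement invariant class for the full structure
\eqref{structure}. For an integrable $h\ge0$, let $h^\#(x)=h^\#(|x|)$ be its symmetric decreasing
rearrangement, let $I_h(t)=\int_{|x|<t}h^\#\,dx$, and set
\[
X_h(R)=\int_0^Rh^\#(t)^{1/n}\,dt,\qquad
Y_h(R)=\int_0^RI_h(t)^{1/(n-1)}\,\frac{dt}t,\qquad \Omega_h=X_h+Y_h .
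\]
Our main hypothesis is the following.
\begin{itemize}
\item[(H)] The functions \eqref{six} are bounded above by some $h\in L^1(D)$ with
$\Omega_h(1)<\infty$.
\end{itemize}
Equivalently, $\Omega_h(1)<\infty$ for each of the six functions $h$ in \eqref{six}. The condition
$X_h(1)<\infty$ says that $h^{1/n}\in L^{n,1}$, while $Y_h$ is a Wolff potential of $h^\#$. Thus
each half of (H) is already visible in one of the special cases above.

We prove our theorems under either of two further hypotheses. The first is weaker than (H) and
does not involve rearrangements. The second treats the coefficients differently from one another.
Let $\theta=\theta(n,a)\in(1/n,1)$ be the number fixed after Lemma \ref{decay}, and set
\[
P_h(R)=\sup_x\int_0^R\Big(\av_{B_t(x)}h^\theta\Big)^{\frac1{n\theta}}dt,\qquad
W_h(R)=\sup_x\int_0^R\Big(\int_{B_t(x)}h\Big)^{\frac1{n-1}}\frac{dt}t,
\]
\[
Z_h(R)=\int_0^R\Big(\frac{I_h(t)}{|\log t|}\Big)^{1/n}\frac{dt}t .
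\]
\begin{itemize}
\item[(A)] As $R\to0$, $W_h(R)\to0$ for each $h$ in \eqref{six}, and $P_h(R)\to0$ for
$h=b^{n'},d,e^{n'},g$.
\item[(B)] $Y_f(1/2)+Z_d(1/2)+Z_g(1/2)<\infty$, and for all sufficiently small $t$,
\begin{equation}\label{drift}
I_{c^n}(t)\le\int_{|x|<t}\Big(\frac{\kappa}{|x|\,|\log|x||}\Big)^ndx,\qquad \kappa=\frac{n-1}n .
\end{equation}
\end{itemize}
By Lemma \ref{rearr}, (H) implies (A). Note that (B) asks nothing of $b$ and $e$ beyond
$b,e\in L^{n'}$. With $s=16R$, the inhomogeneous terms are measured by
\[
k_R=\begin{cases}
P_{e^{n'}+g}(s)+W_{e^{n'}+g}(s)^{1/n'}+W_f(s)&\text{under (H) or (A)},\\
I_{e^{n'}}(s)^{1/n}+Y_f(\sqrt s)+Z_g(\sqrt s)&\text{under (B)}.
\end{cases}
\]
Thus $k_R\to0$ as $R\to0$, and $k_R=0$ if $e=f=g=0$. We write $\|u\|_{p,R}$ for the $L^p$ norm
on a ball $B_R$, and $u_B$ for the mean over $B$. Suprema and infima are essential ones. Unless we say otherwise, $C$
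depends only on $n$ and $a$.

\begin{Thm}\label{bounded}
Assume (H), (A) or (B). There is $R_0>0$, depending only on $n,a,b,c,d$, such that every weak
solution of \eqref{pde} satisfies
\[
\|u\|_{\infty,R}+\|u_x\|_{n,R}\le C\big(R^{-1}\|u\|_{n,2R}+k_R\big)
\]
whenever $R\le R_0$ and $\overline{B_{2R}}\subset D$.
\end{Thm}

\begin{Thm}\label{harnack}
Assume (H), (A) or (B). There is $R_0>0$, depending only on $n,a,b,c,d$, such that every weak
solution $u\ge0$ of \eqref{pde} satisfies
\[
\sup_{B_R}u\le C\big(\inf_{B_R}u+k_R\big)
\]
whenever $R\le R_0$ and $\overline{B_{8R}}\subset D$.
\end{Thm}

The next theorem shows that (H) is necessary as well as sufficient: boundedness, Harnack's
inequality and continuity all fail in any rearrangement invariant class that contains a
function with $\Omega_h(1)=\infty$.

\begin{Thm}\label{sharp}
A) Let $h\in L^1(B_1(0))$ be nonnegative, radial and nonincreasing, with $\Omega_h(1)=\infty$.
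Then some equation satisfying \eqref{structure} with $a=1$, $d=h$ and $b=c=e=f=g=0$ has a weak
solution $u\in W^{1,n}(B_1(0))$ with $u\ge1$ and $u(x)\to\infty$ as $x\to0$.

B) If $\kappa$ in \eqref{drift} is replaced by any larger number, then
$-\Delta_nu=c|u_x|^{n-1}$ can have such an unbounded solution near the origin.
\end{Thm}

\begin{Thm}\label{continuous}
Under (H), (A) or (B), every weak solution has a continuous representative. Under (H), there is
$\alpha=\alpha(n,a)>0$ such that for $x,y$ in a compact set $D'\subset D$ with
$0<\rho=|x-y|\le1/2$,
\begin{equation}\label{modulus}
|u(x)-u(y)|\le K\rho^\alpha\Big(1+\int_\rho^1\Omega_h(t)\,\frac{dt}{t^{1+\alpha}}\Big),
\end{equation}
with $K$ independent of $x,y$. In particular, if the functions \eqref{six} lie in $L\log^mL$
with $m>n-1$, then
\begin{equation}\label{logmod}
|u(x)-u(y)|\le K\,|\log|x-y||^{-(m-n+1)/n}.
\end{equation}
The number $(m-n+1)/n$ cannot be increased.
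\end{Thm}

This answers the question from \cite{EHL}. We can also let the exponent $m$ vary from one
coefficient to another, with $L\log^0L=L^1$.

\begin{Cor}\label{zygmund}
Let $m_b,\dots,m_g\ge0$. Consider all equations for which the functions \eqref{six} lie in
$L\log^{m_b}L,\dots,L\log^{m_g}L$ respectively. All their weak solutions are locally bounded if
and only if
\[
m_c\ge n-1,\qquad m_d>n-1,\qquad m_g>n-1,\qquad
\begin{cases}m_f>n-1&\text{if }n\ge3,\\ m_f\ge1&\text{if }n=2.\end{cases}
\]
In that case (B) holds, and with it Harnack's inequality and continuity.
\end{Cor}

We do not use Moser iteration. Under (A), we combine Lewis's Lipschitz truncation method
\cite{L} with Widman's hole filling \cite{W} to get a decay estimate below the natural exponent
$n$. Estimates below that exponent also appear in \cite{IS,AP,MS}. Under (B), we prove a maximum
principle by the level set method of Maz'ya \cite{Ma} and Talenti \cite{T}. We then localize it
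on well chosen spheres, as is done for monotone functions \cite{Gr,Mf}.

Section 2 contains preliminaries and the counterexamples. Theorems \ref{bounded},
\ref{harnack} and \ref{continuous} are proved in Sections 3, 4 and 5. The proofs of two
technical lemmas are left to an appendix.

\section{Preliminaries and simplifications}

\subsection{About rearrangements and Sobolev spaces}

Let $\sigma$ be the area of the unit sphere. Recall that $I_h(t)$ is the supremum of $\int_Eh$
over sets with $|E|\le|B_t|$. The quantities $I_h,P_h,W_h,Y_h,Z_h$ are subadditive in $h$. If
$r\le1/4$ and $T_j=2^j|\log r|$, then integration over $T_j/2<|\log t|<T_j$ gives
\begin{equation}\label{dyadic}
\sum_{j\ge0}\big(T_j^{n-1}I_h(\ee^{-T_j})\big)^{\frac1n}\le2Z_h(\sqrt r),\qquad
\sum_{j\ge0}\big(T_j^{n-1}I_h(\ee^{-T_j})\big)^{\frac1{n-1}}\le2Y_h(\sqrt r).
\end{equation}

\begin{Lemma}\label{rearr}
A) $P_h\le CX_h$ and $W_h\le Y_h$. If $Z_h(1/2)<\infty$, then $Y_h(1/2)<\infty$.

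B) Let $h\in L\log^mL$, $m>0$, have Orlicz norm $\|h\|$. Then $I_h(t)=o(|\log t|^{-m})$ as
$t\to0$. If $n=2$ and $m=1$, then $Y_h(1)<\infty$. If $m>n-1$, then $Z_h(1/2)<\infty$ and
\[
X_h(R)+Y_h(R)^{1/n'}\le C(n,m)\|h\|^{1/n}|\log R|^{-(m-n+1)/n},\qquad R\le1/2 .
\]
\end{Lemma}

The proof is in the Appendix. We also need three known facts.

\begin{Lemma}\label{known}
A) If $\phi\in W^{1,n}_0(B_r)$, then $\int h|\phi|^n\le CW_h(2r)^{n-1}\int|\phi_x|^n$.

B) If $B$ is a ball and $\|w_x\|_{L^n(B)}\le M$, then
$\int_B\exp\big((|w-w_B|/CM)^{n'}\big)\le2|B|$.

C) If $w\in W^{1,n}(B_{2r})$, then for some $\rho\in(r,2r)$ the trace of $w$ on
$\partial B_\rho$ satisfies $|w-w_{B_{2r}}|\le C\|w_x\|_{n,2r}$.
\end{Lemma}

For A, rescale to $r=1$. Wolff's inequality \cite[Theorem 4.5.2]{AH} bounds $\int_Eh$ by
$CW_h(2)^{n-1}$ times the $W^{1,n}$ capacity of $E$, for compact $E$. The trace theorem
\cite[Theorem 7.2.1]{AH} turns this into A. Part B is Trudinger's inequality \cite{Tr}. For C,
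use the inequality of Poincar\'e and Fubini's theorem to choose $\rho$ with
\[
\rho\int_{\partial B_\rho}\big(|w_x|^n+r^{-n}|w-w_{B_{2r}}|^n\big)\le C\|w_x\|^n_{n,2r},
\]
and apply Morrey's inequality on this $(n-1)$-dimensional sphere.

\subsection{A substitution and two technical lemmas}

From now on, $\cA$ and $\cB$ are evaluated at $(x,u,u_x)$. We call $u\in W^{1,n}_{loc}(D)$ a weak
solution if $\cA,\cB\in L^1_{loc}(D)$ and
\begin{equation}\label{weak}
\int(\phi_x\cdot\cA+\phi\,\cB)\,dx=0
\end{equation}
for all $\phi\in C_0^\infty(D)$. As in \cite{S}, take a number $k>0$ and put
\[
\bu=|u|+k,\qquad d_1=d+k^{-n}g,\qquad d_2=d+k^{1-n}f,
\]
\[
h_1=2b^{n'}+2k^{-n}e^{n'}+d_1,\qquad h_2=h_1+c^n+d_2 .
\]
Then
\begin{equation}\label{reduced}
|\cA|\le a|u_x|^{n-1}+h_1^{1/n'}\bu^{n-1},\quad
|\cB|\le c|u_x|^{n-1}+d_2\bu^{n-1},\quad
u_x\cdot\cA\ge|u_x|^n-d_1\bu^n .
\end{equation}
The triple $(-u,-\cA,-\cB)$ also satisfies \eqref{weak} and \eqref{reduced}. Define the
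nondecreasing function
\[
\ep(r)=\begin{cases}
P_{h_1}(2r)+W_{h_2}(2r)&\text{under (A)},\\
I_{h_2}(r)^{1/n}+Z_{d_1}(\sqrt r)+Y_{d_2}(\sqrt r)&\text{under (B)}.
\end{cases}
\]
We call a radius $r\le1/4$ {\it small} if $\ep(r)\le\ep_0$ and, under (B), \eqref{drift} holds
for all $t\le r$. The number $\ep_0=\ep_0(n,a)\le1/2$ will be decreased finitely many times, and
the constants in estimates involving $k$ do not depend on it. If $r$ is small, then
$\int_{B_r}h_2\le1$.

For fixed $k$ we have $\ep(r)\to0$ as $r\to0$. Moreover, by subadditivity, homogeneity and
\eqref{dyadic}, there are $R_0=R_0(n,a,b,c,d)$ and $K_0=K_0(n,a)$ such that
\begin{equation}\label{small}
8R\text{ is small whenever }R\le R_0\text{ and }k>K_0k_R .
\end{equation}
It therefore suffices to prove Theorems \ref{bounded} and \ref{harnack} when $8R$ is small, with
$k$ in place of $k_R$, and then let $k\downarrow K_0k_R$.

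\begin{Lemma}\label{test}
Let $\phi\in W^{1,n}\cap L^\infty$ have compact support in $D$. Then \eqref{weak} holds if either
$\cA\in L^{n'}_{loc}$, or $\phi_x=0$ a.e.\ on $\{|u|>M\}$ for some $M$.
\end{Lemma}

The proof is in the Appendix. The second alternative is needed under (B), where
$b|u|^{n-1}$ is not known in advance to lie in $L^{n'}_{loc}$.

\begin{Lemma}\label{cacc}
Assume (A), or assume that $u$ is locally bounded. Then $\cA\in L^{n'}_{loc}$, and for
$\ell\in\bR$ and $0\le\eta\in C_0^\infty(D)$,
\begin{equation}\label{cacc1}
\int\eta^n|u_x|^n\le C\int|u-\ell|^n|\eta_x|^n+C\int h_2\eta^n(k+|\ell|+|u-\ell|)^n .
\end{equation}
Under (A), if $2r$ is small and $\overline{B_{2r}}\subset D$, then
\begin{equation}\label{cacc2}
\int_{B_r}\big(|u_x|^n+h_2\bu^n\big)\le Cr^{-n}\int_{B_{2r}}|u-\ell|^n+C(k+|\ell|)^n\int_{B_{2r}}h_2 .
\end{equation}
\end{Lemma}

\Pf In both cases $h_2\bu^n\in L^1_{loc}$; under (A) this follows from Lemma \ref{known}A.
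So $\cA\in L^{n'}_{loc}$ and $\bu\cB\in L^1_{loc}$. By truncation and dominated convergence we may
take $\phi=\eta^n(u-\ell)$ in \eqref{weak}. Now \eqref{reduced} and Young's inequality give
\eqref{cacc1}. For \eqref{cacc2}, let $\eta$ be a standard cutoff between $B_r$ and $B_{2r}$. By
Lemma \ref{known}A,
\[
\int h_2\eta^n|u-\ell|^n\le C\ep_0^{n-1}\int\big(\eta^n|u_x|^n+|u-\ell|^n|\eta_x|^n\big).
\]
Insert this in \eqref{cacc1}, absorb the gradient term, and use $\bu\le k+|\ell|+|u-\ell|$. \done

\subsection{Proof of Theorem \ref{sharp} and Corollary \ref{zygmund}}\label{examples}

Let $h\in L^1(B_1(0))$ be nonnegative, radial and nonincreasing. We use two radial examples.

\medskip\noindent{\it Example 1.}
Let $u_1(x)=1+\int_{|x|}^1h(t)^{1/n}dt$. Then $u_1\in W^{1,n}(B_1)$ and $|(u_1)_x|^n=h$. Put
\[
\cA(x,u,p)=\big(|p|^n-h\,u_1^{-n}|u|^n\big)^+\frac p{|p|^2},\qquad\cB=0 .
\]
Then \eqref{structure} holds with $a=1$, $d=h$ and the other coefficients zero. Since $\cA$
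vanishes along $u_1$, this function is a solution. It is also a solution for
$\cA=(|p|^n-h)^+p/|p|^2$, where $g=h$ takes the place of $d=h$.

\medskip\noindent{\it Example 2.}
For radial $h_0$ with $0\le h_0\le h$, let
\[
v[h_0](t)=\Big(\frac1\sigma\int_{|x|<\ee^{-t}}h_0\Big)^{1/(n-1)},\qquad
u_2(x)=1+\int_0^{|\log|x||}v[h_0](t)\,dt .
\]
If $v[h_0]\in L^n(0,\infty)$, then $u_2\in W^{1,n}(B_1)$ and $-\Delta_nu_2=h_0=Vu_2^{n-1}$ with
$0\le V\le h$. So \eqref{structure} holds with $f=h$ alone, or with $d=h$ alone.

\medskip\noindent{\it Proof of Theorem \ref{sharp}:}
If $X_h(1)=\infty$, Example 1 proves part A. Suppose $Y_h(1)=\infty$. We need $h_0$ with
$v[h_0]\in L^n\setminus L^1$. By monotone convergence we can choose inductively an increasing
sequence $t_j\ge2^j$ and numbers $\lambda_j\in(0,1]$ such that
\[
v_j=v[\lambda_jh\chi_{S_j}],\qquad S_j=\{\ee^{-t_{j+1}}<|x|<\ee^{-t_j}\},
\]
has $\int_0^\infty v_j=1$. As $v_j$ is nonincreasing and constant on $(0,t_j)$, we have
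$v_j\le2^{-j}$ and $\|v_j\|_n\le2^{-j/n'}$. Let $h_0=\sum\lambda_jh\chi_{S_j}$. Then
$v[h_0]\le\sum v_j\in L^n$. On the other hand, for each $T$,
\[
\int_T^\infty v[h_0]\ge\sup_j\int_T^\infty v_j\ge\sup_j\,(1-2^{-j}T)=1 .
\]
So $v[h_0]\notin L^1$, which proves A.

In the rest of this subsection $t=|\log|x||$, and $|x|$ is small. For B, let $\kappa<\beta<n-1$ and
$u=t^{1-\beta/(n-1)}$. Then $u\in W^{1,n}$, because $\beta n'>1$. For $x\neq0$,
\[
-\Delta_nu=-|x|^{-n}\partial_t\big((\partial_tu)^{n-1}\big)=c|u_x|^{n-1},\qquad c=\frac\beta{|x|\,t}.
\]
The equation holds across the origin, since a point has zero $n$-capacity. \done

\noindent{\it Proof of Corollary \ref{zygmund}:}
The stated conditions imply (B) by Lemma \ref{rearr}B, so sufficiency follows from our theorems.
For necessity, the function $c$ just used has $c^n\in L\log^mL$ for all $m<n-1$. The function
$h=(|x|\,t\log t)^{-n}$ lies in $L\log^{n-1}L$ and has $X_h=\infty$, so Example 1 settles $d$ and
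$g$. The function $h=(|x|\,t)^{-n}(\log t)^{1-n}$ has $Y_h=\infty$. It lies in $L\log^{n-1}L$ if
$n\ge3$, and in $L\log^mL$ for all $m<1$ if $n=2$. So Example 2 settles $f$. \done

\section{$L^\infty$ bound on the solution}

\subsection{A decay estimate, and hypothesis (A)}

For concentric balls, write $\Phi(r)=r\big(|B_r|^{-1}\int_{B_r}|u_x|^q\big)^{1/q}$, with $q$ as in the next
lemma.

\begin{Lemma}\label{decay}
There are $q\in[n-\frac12,n)$ and $\vartheta\in(0,1)$, depending only on $n$ and $a$, with the
following property. Suppose that on $B_{2r}$ we have $u\in W^{1,n}$, $0\le G\in L^n$,
${\rm div}\,\cA=\cB\in L^1$, and
\[
|\cA|\le a|u_x|^{n-1}+G^{n-1},\qquad u_x\cdot\cA\ge|u_x|^n-G^n .
\]
Then
\[
\Phi(r)\le\vartheta\,\Phi(2r)+Cr\Big(\av_{B_{2r}}G^q\Big)^{1/q}
+C\Big(\int_{B_{2r}}|\cB|\Big)^{1/(n-1)} .
\]
\end{Lemma}

We fix $\theta=(n+q)/(2n)$, so that $q<n\theta<n$.

\medskip
\Pf By scaling, take $r=1$. Let $0<\delta\le1/2$ and $q=n-\delta$. In this proof $C$ and $C_1$
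are independent of $\delta$, while $C_\delta$ may depend on it. Unmarked integrals and norms are
over $B_2$.

Let $S=B_2\setminus B_1$, let $\eta\in C_0^\infty(B_{3/2})$ equal $1$ on $B_1$, and let
$v=\eta(u-u_S)$. We may assume $v\not\equiv0$, since otherwise $\Phi(1)=0$. By Poincar\'e's
inequality on $S$, $\int_S|v_x|^q\le C\int_S|u_x|^q$. On $B_2$ put $\omega=\mathcal M|v_x|+G>0$, where
$\mathcal M$ is the Hardy--Littlewood maximal operator, and let $N=\|\omega\|_q$. Since $q\ge3/2$,
\begin{equation}\label{max}
N^q\le C\int(|u_x|^q+G^q).
\end{equation}

At Lebesgue points we have the standard inequalities
\[
|v(x)-v(y)|\le C|x-y|\big(\mathcal M|v_x|(x)+\mathcal M|v_x|(y)\big),\qquad
|v(x)|\le C\mathcal M|v_x|(x).
\]
Also $v=0$ outside $B_{3/2}$. So for $\lambda>0$, off a null set, $v$ is $C\lambda$-Lipschitz on
$\{\omega\le\lambda\}\cup(\bR^n\setminus B_2)$. Let $v_\lambda$ be a $C\lambda$-Lipschitz extension
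to $\bR^n$. Then $(v_\lambda)_x=v_x$ a.e.\ on $\{\omega\le\lambda\}$, and
$|(v_\lambda)_x|\le C\min(\omega,\lambda)$. Testing with $v_\lambda$ gives
\begin{equation}\label{trunc}
\int_{\{\omega\le\lambda\}}v_x\cdot\cA\le C\lambda\int_{\{\omega>\lambda\}}|\cA|
+\|\cB\|_1\|v_\lambda\|_\infty .
\end{equation}
We have $\|v_\lambda\|_\infty\le C\lambda$. By Morrey's inequality we also have
\[
\|v_\lambda\|_\infty\le C_\delta\|(v_\lambda)_x\|_{n+\delta}
\le C_\delta(\lambda^{2\delta}N^q)^{1/(n+\delta)}=C_\delta N(\lambda/N)^{2\delta/(n+\delta)} .
\]
Use the first bound for $\lambda\le N$ and the second for $\lambda>N$. Because
$2\delta/(n+\delta)<\delta$, we get
$\int_0^\infty\lambda^{-1-\delta}\|v_\lambda\|_\infty\,d\lambda\le C_\delta N^{1-\delta}$. Hence,
multiplying \eqref{trunc} by $\delta\lambda^{-1-\delta}$ and integrating,
\begin{equation}\label{integrated}
\int\omega^{-\delta}v_x\cdot\cA\le C\delta\int|\cA|\,\omega^{1-\delta}+C_\delta\|\cB\|_1N^{1-\delta}.
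\end{equation}

We apply Young's inequality with exponents $q/(n-1)$ and $q/(1-\delta)$. By \eqref{max}, the right
side of \eqref{integrated} is at most
\[
C\delta\int(|u_x|^q+G^q)+C_\delta\|\cB\|_1^{q/(n-1)}.
\]
The contribution of $S$ to the left side is at most
$\int_S|\cA||v_x|^{1-\delta}\le C\int_S(|u_x|^q+G^q)$ in absolute value. On $B_1$ we have $v_x=u_x$
and $|u_x|^q=(\omega^{-\delta}|u_x|^n)^{q/n}(\omega^q)^{\delta/n}$, so
\[
\omega^{-\delta}v_x\cdot\cA\ge\omega^{-\delta}|u_x|^n-G^q\ge|u_x|^q-\delta\omega^q-G^q .
\]
Altogether,
\[
\int_{B_1}|u_x|^q\le C_1\int_S|u_x|^q+C_1\delta\int|u_x|^q
+C_\delta\Big(\int G^q+\|\cB\|_1^{q/(n-1)}\Big).
\]
Add $C_1\int_{B_1}|u_x|^q$ to both sides. Since $\Phi(r)^q=|B_1|^{-1}r^{-\delta}\int_{B_r}|u_x|^q$,
\[
\Phi(1)^q\le\frac{2^\delta C_1(1+\delta)}{C_1+1}\,\Phi(2)^q
+C_\delta\Big(\int G^q+\|\cB\|_1^{q/(n-1)}\Big).
\]
Fix $\delta$ so that the fraction is less than $1$, and take $q$th roots. \done

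\begin{Prop}\label{pointwise}
Assume (A). Let $r$ be small and $\overline{B_r(x)}\subset D$. Put $r_j=2^{-j}r$, let $\ell_j$ be
the mean of $u$ on $B^j=B_{r_j}(x)$, and let $N=k+|\ell_0|+\|u_x\|_{L^n(B^0)}$. Then
$u^*(x)=\lim\ell_j$ exists. For some $\alpha=\alpha(n,a)>0$ and all $J\ge0$,
\begin{equation}\label{pw}
|u^*(x)-\ell_J|+\Phi(r_J)\le CN\Big(2^{-\alpha J}+\sum_{l=0}^J2^{-\alpha(J-l)}\ep(r_l)\Big)
\le CN(2^{-\alpha J}+\ep_0).
\end{equation}
\end{Prop}

\Pf Write $\Phi_j=\Phi(r_j)$, $H_j=\int_{B^j}h_2$, and
\[
N_j=k+\max_{i\le j}|\ell_i|+\|u_x\|_{L^n(B^0)},\qquad
\tau_j=r_j\Big(\av_{B^j}h_1^\theta\Big)^{\frac1{n\theta}}+H_j^{\frac1{n-1}} .
\]
Then $\sum_{i\ge l}\tau_i\le C\ep(r_l)$. We will apply Lemma \ref{decay} on $B^{j+1}$ with
$G=h_1^{1/n}\bu$. Define $s$ by $1/s=1/q-1/(n\theta)$. The inequalities of H\"older and
Sobolev--Poincar\'e give
\[
r_j\Big(\av_{B^j}G^q\Big)^{1/q}\le\tau_j\Big(\av_{B^j}\bu^s\Big)^{1/s}\le C\tau_jN_j .
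\]
Since $q\ge n/2$, we also have $r_j^{-n}\int_{B^j}|u-\ell_j|^n\le C\Phi_j^n$. So by H\"older's
inequality and \eqref{cacc2},
\[
\int_{B^{j+1}}|\cB|\le2H_j^{1/n}\Big(\int_{B^{j+1}}(|u_x|^n+h_2\bu^n)\Big)^{1/n'}
\le CH_j^{1/n}\Phi_j^{n-1}+CH_jN_j^{n-1}.
\]
As $H_j\le C\ep_0^{n-1}$, Lemma \ref{decay} yields
\[
\Phi_{j+2}\le\vartheta\Phi_{j+1}+C\ep_0^{1/n}\Phi_j+C\tau_jN_j .
\]
Fix $\beta=2^{-\alpha}\in(\vartheta,1)$, and require $C\ep_0^{1/n}\le\beta(\beta-\vartheta)$. Then
$y_j=\Phi_{j+1}+(\beta-\vartheta)\Phi_j$ satisfies $y_{j+1}\le\beta y_j+C\tau_jN_j$ and $y_0\le CN$.
Therefore
\begin{equation}\label{Phij}
\Phi_j\le C\beta^jN+C\sum_{i<j}\beta^{j-i}\tau_iN_i .
\end{equation}
By Poincar\'e's inequality, $|\ell_{j+1}-\ell_j|\le C\Phi_j$. Summing \eqref{Phij} over $j<J$ gives
$N_J\le CN+C\ep_0N_J$. So $N_J\le CN$ for all $J$, once $\ep_0$ is small enough. Summing over $j\ge J$
now gives
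\[
\sum_{j\ge J}\Phi_j\le CN\Big(\beta^J+\sum_{i\ge0}\min(1,\beta^{J-i})\,\tau_i\Big).
\]
Since $\min(1,\beta^{J-i})\le\sum_{l=0}^{\min(i,J)}\beta^{J-l}$, this proves \eqref{pw}. \done

\noindent{\it Proof of Theorem \ref{bounded} under (A):}
We have $u=u^*$ a.e. For $x\in B_R$, apply \eqref{pw} with $r=R/2$ and $J=0$, and then
\eqref{cacc2} on $B_R(x)$ with $\ell=0$. This gives $|u^*(x)|\le CN\le C(R^{-1}\|u\|_{n,2R}+k)$.
The gradient bound is \eqref{cacc2} with $\ell=0$. \done

\subsection{A maximum principle, and hypothesis (B)}

\begin{Prop}\label{maxp}
Assume (B). Let $\rho$ be small, $\overline{B_\rho}\subset D$ and $L\in\bR$. If
$w=(u-L)^+\in W_0^{1,n}(B_\rho)$, then $w\le C\ep(\rho)(|L|+k)$ in $B_\rho$.
\end{Prop}

\Pf Extend $w$ by zero, and assume $S=\sup w\in(0,\infty]$. Put $U_0=|L|+k$, so that
$\bu\le U_0+w$ where $w>0$. Let $T=|\log\rho|$ and $T_j=2^jT$.

\medskip\noindent{\it Step 1: reduction to one variable.}
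Let $\mu(\lambda)=|\{w>\lambda\}|$. For $0\le h\in L^1(B_\rho)$, the image under $w$ of the measure
$h\chi_{\{w_x\ne0\}}dx$ is absolutely continuous, by the coarea formula. Call its density
$h^\circ$, and let $E=(|w_x|^n)^\circ$. For a.e.\ $\lambda\in(0,S)$, the perimeter of
$\{w>\lambda\}$ is $|w_x|^\circ(\lambda)$, and $1^\circ\le-\mu'$. The isoperimetric and H\"older
inequalities give
\[
\sigma(n\mu)^{n-1}\le(|w_x|^\circ)^n\le E\,(-\mu')^{n-1}.
\]
So $0<E<\infty$ a.e.\ in $(0,S)$, and
\[
t(\lambda):=T+\int_0^\lambda(\sigma/E)^{1/(n-1)}\le T+\frac1n\log\frac{|B_\rho|}{\mu(\lambda)} .
\]
In other words,
\begin{equation}\label{measure}
\mu(\lambda)\le|B_{\exp(-t(\lambda))}| .
\end{equation}
Since $t'>0$ a.e., the inverse function $\lambda(t)$ is locally absolutely continuous on
$[T,t(S))$. Its derivative is $v=(E/\sigma)^{1/(n-1)}$, and
$\int v^ndt=\sigma^{-1}\int|w_x|^n<\infty$. Define $U,\gamma,\zeta\ge0$ by
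\[
U=U_0+\lambda(t),\qquad\gamma^n=\sigma^{-1}(c^n)^\circ(\lambda(t))\,v,\qquad
\zeta^n=\sigma^{-1}d_1^\circ(\lambda(t))\,v .
\]
If $t(S)<\infty$, then $S<\infty$, and we put $v=\gamma=\zeta=0$ and $U=U_0+S$ for $t\ge t(S)$. Let
$\nu$ be the image of $\sigma^{-1}d_2\chi_{\{w>0\}}dx$ under $t(w(x))$. By \eqref{measure} and
\eqref{drift}, for $t\ge T$,
\begin{equation}\label{tails}
\int_t^\infty\gamma^n\le\frac{\kappa^nt^{1-n}}{n-1},\qquad
\int_t^\infty\zeta^n\le\frac{I_{d_1}(\ee^{-t})}\sigma,\qquad
\nu((t,\infty))\le\frac{I_{d_2}(\ee^{-t})}\sigma .
\end{equation}
Also, since $U'=v\in L^n$,
\begin{equation}\label{apriori}
U(t)\le U_0+\|v\|_n\,t^\kappa .
\end{equation}
Set
\[
\Psi(t)=\int_t^\infty\gamma v^{n-1},\qquad F(t)=\int_{(t,\infty)}U^{n-1}d\nu .
\]
These are finite, by \eqref{tails}, \eqref{apriori} and \eqref{dyadic}.

By Lemma \ref{test} we may use $\phi=s^{-1}\min((w-\lambda)^+,s)$ in \eqref{weak}. Letting $s\to0$,
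we find for a.e.\ $\lambda$ that
\[
E(\lambda)\le(U_0+\lambda)^nd_1^\circ(\lambda)+\int_{\{w>\lambda\}}\big(c|w_x|^{n-1}+d_2(U_0+w)^{n-1}\big).
\]
Now $(c|w_x|^{n-1})^\circ\le((c^n)^\circ)^{1/n}E^{1/n'}$. Multiplying by $v/\sigma$, we get
$v^n\le(U\zeta)^n+v(\Psi+F)$. Considering the cases $v\le U\zeta$ and $v>U\zeta$, we conclude that
\begin{equation}\label{ode}
v^{n-1}\le(U\zeta)^{n-1}+\Psi+F\qquad\text{a.e.\ in }(T,\infty).
\end{equation}

\noindent{\it Step 2: the gradient term.}
For $T\le t<s$, integration by parts and \eqref{tails} give
$\int_t^s\gamma^n\xi^{n-1}d\xi\le\kappa^n(1+\log(s/t))$. By H\"older's inequality,
$\int_t^s\gamma\le\kappa(1+\log(s/t))$. So
\[
\Gamma(t,s):=\exp\int_t^s\gamma\le3(s/t)^\kappa .
\]
On the other hand,
$\Psi(s)\le\|\gamma\|_{L^n(s,\infty)}\|v\|^{n-1}_{L^n(s,\infty)}=o(s^{-(n-1)/n})$. Because
$\kappa=(n-1)/n$, it follows that $\Gamma(t,s)\Psi(s)\to0$ as $s\to\infty$. By \eqref{ode},
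$-\Psi'\le\gamma(\Psi+F+(U\zeta)^{n-1})$. Multiplying by $\Gamma$ and integrating,
\[
\Psi(t)\le\int_t^\infty\Gamma(t,s)\,\gamma\,\big(F+(U\zeta)^{n-1}\big)\,ds .
\]
Fubini's theorem shows that
$F(t)+\int_t^\infty\Gamma\gamma F\,ds=\int_{(t,\infty)}\Gamma U^{n-1}d\nu$. Hence
\begin{equation}\label{PsiF}
\Psi(t)+F(t)\le3\int_{(t,\infty)}(s/t)^\kappa\,U(s)^{n-1}\big(d\nu+\gamma\zeta^{n-1}ds\big).
\end{equation}

\noindent{\it Step 3: summation.}
Let $U_j=U(T_j)$, $Q_j=(T_j,T_{j+1}]$, and
\[
\tau_j=\big(T_j^{n-1}I_{d_1}(\ee^{-T_j})\big)^{\frac1n}+\big(T_j^{n-1}I_{d_2}(\ee^{-T_j})\big)^{\frac1{n-1}} .
\]
By \eqref{dyadic}, $\sum\tau_j\le2\ep(\rho)$. By \eqref{tails} and H\"older's inequality,
\[
\int_{Q_i}\zeta\le C\tau_i,\qquad\nu(Q_i)+\int_{Q_i}\gamma\zeta^{n-1}\le C(\tau_i/T_i)^{n-1}.
\]
So \eqref{ode} and \eqref{PsiF} give
$v\le U\zeta+C\sum_{i\ge j}2^{(i-j)/n}\tau_iU_{i+1}/T_i$ on $Q_j$. Integrating over $Q_j$,
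\[
U_{j+1}-U_j\le C\sum_{i\ge j}2^{-\kappa(i-j)}\tau_iU_{i+1}.
\]
Summing over $j<J$,
\[
U_J\le U_0+C\sum_{i\ge0}\min(1,2^{\kappa(J-i)})\,\tau_iU_{i+1}.
\]
Thus any bound $U_j\le A_1+A_22^{\kappa j}$, valid for all $j$, implies the bound
$U_j\le U_0+\ep'(A_1+A_22^{\kappa j})$, where $\ep'=C\ep(\rho)$. We may assume $\ep'\le1/2$. Start
from \eqref{apriori} and repeat this improvement indefinitely. In the limit,
$U_j\le U_0/(1-\ep')$ for all $j$. Therefore $S\le2\ep'U_0$. \done

\noindent{\it Proof of Theorem \ref{bounded} under (B):}
Let $2r$ be small, $\overline{B_{2r}(x)}\subset D$, and $\ell=u_{B_{2r}(x)}$. Choose $\rho$ by Lemma
\ref{known}C, and apply Proposition \ref{maxp} to $u$ and to $-u$. This gives
\begin{equation}\label{oscB}
\sup_{B_r(x)}|u-\ell|\le C\|u_x\|_{L^n(B_{2r}(x))}+C\ep(2r)(k+|\ell|).
\end{equation}
So $u$ is locally bounded, and \eqref{cacc1} is available. For $x\in B_{2R}$, let $\varrho(x)$ be the
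distance from $x$ to $\partial B_{2R}$, and take $r=\varrho(x)/8$. By \eqref{oscB}, and \eqref{cacc1}
with $\ell=0$,
\[
\sup_{B_r(x)}\bu\le Cr^{-1}\|\bu\|_{n,2R}+C\ep_0\sup_{B_{4r}(x)}\bu .
\]
We have $\varrho\ge\varrho(x)/2$ on $B_{4r}(x)$. So the finite number $Q=\sup_{B_{2R}}\varrho\bu$
satisfies $Q\le C\|\bu\|_{n,2R}+C\ep_0Q$. Absorbing the last term, we get
$\sup_{B_{3R/2}}\bu\le CR^{-1}\|\bu\|_{n,2R}$. One more use of \eqref{cacc1} gives the gradient
bound. \done

\section{Harnack inequality}

We now prove Theorem \ref{harnack}. Let $u\ge0$, let $8R$ be small, and suppose
$\overline{B_{8R}}\subset D$. Put $v=\log\bu$ and $M=\exp(v_{B_{4R}})$. It suffices to show that
\begin{equation}\label{two}
M/C\le\bu\le CM\qquad\text{a.e.\ in }B_R .
\end{equation}
Let $\eta$ be a cutoff between $B_{4R}$ and $B_{8R}$. Since $u$ is locally bounded,
$\phi=\eta^n\bu^{1-n}$ is admissible in \eqref{weak}. By \eqref{reduced},
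\[
(n-1)\int\eta^n(|v_x|^n-d_1)\le n\int\eta^{n-1}|\eta_x|\big(a|v_x|^{n-1}+h_1^{1/n'}\big)
+\int\eta^n\big(c|v_x|^{n-1}+d_2\big).
\]
As $\int_{B_{8R}}h_2\le1$, Young's inequality gives
\begin{equation}\label{log}
\|v_x\|_{n,4R}\le C .
\end{equation}

\medskip\noindent{\bf Case 1: hypothesis (A).}
By \eqref{log} and Lemma \ref{known}B, $\|\bu\|_{n,4R}\le CRM$. Let $x\in B_R$, and apply
Proposition \ref{pointwise} with $r=R$. By \eqref{cacc2} with $\ell=0$, we have $N\le CM$. So the
upper bound in \eqref{two} follows from \eqref{pw} with $J=0$.

For the lower bound, we compare the geometric decay in \eqref{pw} with the sublinear growth of
the means of $v$. (A related comparison is used in \cite{Lee}.) By Jensen's inequality and Lemma
\ref{known}B,
\[
\exp\big((|v_{B^J}-\log M|/C)^{n'}\big)\le2|B_{4R}|/|B^J|=2^{1+n(J+2)} .
\]
Hence $|v_{B^J}-\log M|\le C(J+1)^{1/n'}$. By Jensen's inequality again,
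$\ell_J+k\ge\exp(v_{B^J})$. Now \eqref{pw} gives
\[
u^*(x)+k\ge M\Big(\exp\big(-C(J+1)^{1/n'}\big)-C2^{-\alpha J}-C\ep_0\Big).
\]
Since $1/n'<1$, we can fix $J=J(n,a)$ so that the second term is at most a quarter of the first.
We then decrease $\ep_0$ so that the same is true of the third term. This proves \eqref{two}.

\medskip\noindent{\bf Case 2: hypothesis (B).}
By \eqref{log} and Lemma \ref{known}C, there is $\rho\in(2R,4R)$ with $M/C_1\le\bu\le C_1M$ on
$\partial B_\rho$, where $C_1=C_1(n,a)$. Proposition \ref{maxp} with $L=C_1M-k\ge0$ gives
$\bu\le(1+C\ep_0)C_1M$ in $B_\rho$. If $M/C_1\le k$, the lower bound is trivial. Otherwise, apply
the proposition to $-u$ with $L=k-M/C_1$. Then $|L|+k=M/C_1$, so
$\bu\ge(1-C\ep_0)M/C_1$ in $B_\rho$. This proves \eqref{two}, and Theorem \ref{harnack}. \done

\section{Continuity}

\noindent{\it Proof of Theorem \ref{continuous}:}
Take $k=1$. Under (B), the right side of \eqref{oscB} tends to zero with $r$, uniformly for $x$ in
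compact sets. So $u$ has a continuous representative.

Assume (A). Fix a small $r<{\rm dist}(D',\partial D)$. The number $N$ in Proposition
\ref{pointwise} is bounded for $x\in D'$. Let $x,y\in D'$ with $0<\rho=|x-y|\le r/2$, and choose $J$
with $r_{J+2}<\rho\le r_{J+1}$. Then $B_{r_{J+1}}(y)\subset B_{r_J}(x)$. By Poincar\'e's inequality,
the means of $u$ over these two balls differ by at most $C\Phi(r_J)$, taken at $x$. Applying
\eqref{pw} at both points,
\[
|u^*(x)-u^*(y)|\le K\Big(2^{-\alpha J}+\sum_{l=0}^{J+1}2^{-\alpha(J-l)}\ep(r_l)\Big)
\le K\rho^\alpha\Big(1+\int_\rho^{2r}\ep(t)\,\frac{dt}{t^{1+\alpha}}\Big).
\]
The right side tends to zero with $\rho$, because $\ep(t)\to0$. Since $u=u^*$ a.e., this proves continuity.

Under (H), Lemma \ref{rearr}A gives $\ep(t)\le C\Omega_h(2t)$. Also $\Omega_h(2t)\le C\Omega_h(t)$,
since $h^\#$ is nonincreasing. This proves \eqref{modulus} for $\rho\le r/2$, and for larger $\rho$ it
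follows from Theorem \ref{bounded}. Splitting the integral in \eqref{modulus} at $\sqrt\rho$, we get
\[
|u(x)-u(y)|\le K\big(\rho^{\alpha/2}+\Omega_h(\sqrt\rho)\big).
\]
So \eqref{logmod} follows from Lemma \ref{rearr}B.

For sharpness, let $h$ be radial and nonincreasing with $\Omega_h(1)<\infty$. The solutions of
Section \ref{examples}, with $h_0=h$, satisfy
\begin{equation}\label{attained}
u_1(0)-u_1(x)=X_h(|x|),\qquad u_2(0)-u_2(x)=\sigma^{-1/(n-1)}Y_h(|x|).
\end{equation}
With $t=|\log|x||$, take $h=|x|^{-n}t^{-m-1}(\log t)^{-2}$ near the origin and $h=0$ elsewhere. Then
$h\in L\log^mL$, and $X_h(|x|)$ is comparable to $t^{-(m-n+1)/n}(\log t)^{-2/n}$. So \eqref{logmod}
fails for any larger exponent. \done

We close with some comparisons. If $h\ne0$ and $t^{-\beta}\Omega_h(t)$ is nonincreasing near $0$
for some $\beta<\alpha$, then \eqref{modulus} reads $|u(x)-u(y)|\le K\Omega_h(|x-y|)$. By
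\eqref{attained}, this is the exact modulus of continuity for each such $h$. For the last $h$
above, $u_2$ shows that H\"older continuity fails even for $-\Delta_nu=Vu^{n-1}$ with
$V\in L\log^mL$.

Under the hypotheses of \cite{EHL}, Lemma \ref{rearr} shows that our $R_0$ depends on $b,c,d$ only
through their norms. It also shows that $k_R$ is at most $C(n,a,m)|\log R|^{-(m-n+1)/n}$ times the
constant $k$ of that paper. Our class is strictly larger. For example, the function
\[
h=\sum_{j\ge1}2^{-j(n-1)}j^{-n}\,|B_{\rho_j}|^{-1}\chi_{B_{\rho_j}(0)},\qquad\rho_j=\exp(-2^j),
\]
has $\Omega_h(1)\le C\sum j^{-n'}<\infty$, while $Z_h(1/2)\ge C^{-1}\sum j^{-1}=\infty$. So it lies in
no $L\log^mL$ with $m>n-1$. It also shows that (H) does not imply (B). Nor does (B) imply (A), since
it allows any $b\in L^{n'}$. When the six coefficients are assigned six different classes, we
have a full characterization only in the scale of Corollary \ref{zygmund}.

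\section{Appendix}

\subsection{Proof of Lemma \ref{rearr}}

A) Clearly $W_h\le Y_h$. Splitting $B_t(0)$ into dyadic shells and using $n\theta\ge1$,
\[
\Big(\av_{B_t(x)}h^\theta\Big)^{\frac1{n\theta}}
\le\Big(\av_{B_t(0)}(h^\#)^\theta\Big)^{\frac1{n\theta}}
\le\sum_{i\ge0}2^{-i/\theta}h^\#(2^{-i-1}t)^{1/n}.
\]
So $P_h(R)\le X_h(R)\sum_i2^{i+1-i/\theta}$, and the series converges because $\theta<1$. If
$Z_h(1/2)<\infty$, then $I_h(t)\le K|\log t|^{1-n}$ for $t\le1/4$, by \eqref{dyadic}. Hence
$I_h^{1/(n-1)}\le K(I_h/|\log t|)^{1/n}$ there, and $Y_h(1/2)<\infty$.

\medskip
B) Here constants may depend on $m$, and by homogeneity we take $\|h\|=1$. For $R\le1$ let
\[
\omega(R)=\int_{|x|<R}h^\#\,|\log|x||^m\,dx .
\]
Treating separately the sets where $h^\#\le1/|x|$ and $h^\#>1/|x|$, we see that $\omega(1)\le C$.
Thus $I_h(t)\le\omega(t)|\log t|^{-m}$, with $\omega(t)\to0$. For $m>n-1$, integrating this bound
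gives the claims about $Y_h$ and $Z_h$. By H\"older's inequality,
\[
X_h(R)\le\Big(\frac{\omega(R)}\sigma\Big)^{1/n}\Big(\int_0^R|\log t|^{-m/(n-1)}\frac{dt}t\Big)^{1/n'}
\le C|\log R|^{-(m-n+1)/n}.
\]
If $n=2$ and $m=1$, then $Y_h(1)=\omega(1)$ by Fubini's theorem. \done

\subsection{Proof of Lemma \ref{test}}

Let $\phi^s$ be the standard mollification of $\phi$ at scale $s$. By dominated convergence,
$\int\phi^s\cB\to\int\phi\cB$ as $s\to0$. It remains to show that
$\int\phi^s_x\cdot\cA\to\int\phi_x\cdot\cA$, which is clear if $\cA\in L^{n'}_{loc}$.

Suppose instead that $\phi_x=0$ a.e.\ on $\{|u|>M\}$, and put $\Theta(x,y)=k+M+|u(x)-u(y)|$. Then
$\bu(x)\le\Theta(x,y)$ for a.e.\ $y$ with $\phi_x(y)\ne0$, so
\[
\bu(x)^{n-1}|\phi^s_x(x)|\le C\av_{B_s(x)}\Theta(x,y)^{n-1}|\phi_x(y)|\,dy .
\]
Tile $\bR^n$ by cubes $Q$ of side $s$. For those meeting the support of $\phi^s$, H\"older's
inequality gives
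\[
\int_Q\big(\bu^{n-1}|\phi^s_x|\big)^n\le C\int_{3Q}|\phi_x|^n\cdot
\frac1{|3Q|^2}\int_{3Q}\int_{3Q}\Theta^{n(n-1)}\,dx\,dy .
\]
By the Sobolev--Poincar\'e inequality, the double mean is at most
$C(k+M+\|u_x\|_{L^n(3Q)})^{n(n-1)}$. This is bounded independently of $Q$ and $s$, for $s$ near zero.
Summing over $Q$, we see that $\bu^{n-1}\phi^s_x$ is bounded in $L^n$. It converges a.e.\ to
$\bu^{n-1}\phi_x$, and therefore also weakly in $L^n$. Since $\bu^{1-n}\cA\in L^{n'}_{loc}$ by
\eqref{reduced}, the lemma follows. \done

\end{document}
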